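\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of the Optimal Guarantee for Online Fractional Matchings
with Edge Arrivals in Graphs of Maximum Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider online fractional matchings in graphs of maximum degree three whose
edges arrive in adversarial order. Pashkovich and Snow proved that the
competitive ratio $4/(9-\sqrt5)\approx 0.5914$ is achievable in this setting,
which meets an upper bound of Buchbinder, Segev, and Tkach. Their algorithm
classifies the arriving edges, and its analysis is an induction with seven
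invariants and seven cases. We give a proof that takes less than a page. It uses
a new algorithm that treats every edge by the same formula, and the only step
that needs a calculation is to add up the values of the three edges at one
vertex. The same algorithm is $(9-\sqrt5)/4$-competitive for online fractional
vertex cover in these graphs.
\end{abstract}

\section{Introduction}

In many applications of matchings, a possible pair has to be accepted or declined
before the later options are known. The edge arrival model describes this
situation. An adversary reveals the edges of a graph one at a time. In the
fractional version of the problem, an online algorithm gives each edge $e$ a
final value $y_e\geq 0$ as soon as $e$ is revealed. The \emph{load}
$\sum_{e\in\delta(u)}y_e$ of a vertex $u$ may never exceed one, where $\delta(u)$
is the set of revealed edges at $u$. The algorithm has \emph{guarantee}, or
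competitive ratio, $\gamma$ if after every arrival $\sum_e y_e$ is at least
$\gamma$ times the size of a maximum matching in the revealed graph.

For graphs of maximum degree three, the best possible guarantee is
\[
c:=\frac{4}{9-\sqrt5}\approx 0.5914\,.
\]
Buchbinder, Segev, and Tkach~\cite{BST} proved that no online algorithm has a
larger guarantee, even on trees of maximum degree three that are revealed vertex
by vertex. Pashkovich and Snow~\cite[Theorem~3.2]{PS} gave an algorithm with
guarantee $c$ on all graphs of maximum degree three. To our knowledge, theirs is
so far the only proof that $c$ is achievable. In this paper, we give a much
shorter one.

\subsection{Our Results}

We reprove the main result of~\cite{PS}: a deterministic online algorithm has
guarantee $c$ on all graphs of maximum degree three, bipartite or not, for every
arrival order (Theorem~\ref{thm:main}). As in~\cite{PS}, the guarantee holds at
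all times, and even in comparison with a maximum fractional matching. We obtain
it with a new algorithm, and our proof uses no earlier result.

The algorithm of~\cite{PS} distinguishes path edges, spokes, and four kinds of
bridges. It records the position of every path edge, and its analysis relies on
estimates for a sequence defined through Fibonacci numbers. Our algorithm stores
one number per vertex and has one update rule, which does not even look at the
degrees.

Both algorithms maintain a fractional vertex cover. In~\cite{PS} the cover values
may decrease, while ours never do. So we also obtain a $(1/c)$-competitive
algorithm for online fractional vertex cover in graphs of maximum degree three
(Corollary~\ref{cor:cover}). Here $1/c\approx 1.691$, which improves on the ratio
$7/4$ from~\cite{BST}.

\subsection{Related Work}

The study of online matchings began with Karp, Vazirani, and
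Vazirani~\cite{KVV}, who obtained the optimal ratio $1-1/e$ when the vertices on
one side of a bipartite graph arrive online. Wang and Wong~\cite{WW} obtained the
ratio $0.526$ for fractional matchings when all vertices arrive online. Under
edge arrivals, Gamlath et al.~\cite{GKMSW} ruled out every constant guarantee
above $1/2$, and Wajc~\cite{Wajc} showed that the optimal fractional guarantee on
$n$ vertices is $1/2+\Theta(1/n)$.

For maximum degree $d$, Buchbinder et al.~\cite{BST} maintain a fractional
matching together with a fractional vertex cover. Their ratios are
$1/(2-2^{1-d})$ and $2-2^{1-d}$, respectively. For forests of arbitrary degree,
Bosek et al.~\cite{BGPZ} achieve the guarantee $4/7$, and they show that it cannot
be improved even on trees of maximum degree four.

The closest update rule that we know of is due to Bienkowski~\cite{Bie}, whose
algorithm has guarantee $1/(4-\sqrt5)\approx0.5669$ on forests. When a new leaf is
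attached to a non-isolated vertex with cover value $w$, that algorithm raises $w$
to $\min\{1,\theta(1+w)\}$, where $\theta=(\sqrt5-1)/2$. For every other edge it
raises both endpoints equally, and it pays for joining two trees with a credit
argument that needs acyclicity. So an affine update with slope $\theta$, and a
cancellation based on $\theta+\theta^2=1$ in a vertex-by-vertex bound on the load,
already appear in~\cite{Bie}. Our rule uses this slope on every edge, and its
analysis is unaffected by cycles.

\subsection{Our Techniques}

We use the standard online primal-dual method~\cite{BN}, and the three properties
in Lemma~\ref{lem:main} are those of~\cite[Lemma~3.1]{PS} up to scaling. We also
take from~\cite{PS} the idea that a vertex of degree two should keep enough
capacity to cover a third edge. Inequality~\eqref{eq:key} below is a rescaled form
of an inequality in their property~P4, which they maintain for some of the
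vertices of degree two.

The new ingredient is an update rule under which this inequality holds at every
vertex, whatever the cover values of its neighbors are. Each vertex can then be
analyzed on its own, and no invariant about the structure of the graph is needed.

\section{Our Algorithm}\label{sec:intuition}

Throughout the paper, we write $r^+:=\max\{r,0\}$ and
$\theta:=(\sqrt5-1)/2\approx0.618$. We have
\begin{equation}\label{eq:constants}
\theta+\theta^2=1\qquad\text{and}\qquad
2-\frac{\theta}{2}=\frac{9-\sqrt5}{4}=\frac1c\,.
\end{equation}
The rest of this section explains where the update rule comes from. It is only
motivation, and the proof in Section~\ref{sec:proof} does not depend on it.

\subsection{Choosing the Cover Updates}

We keep a cover value $x_u$ for each vertex $u$. When an edge $uv$ arrives, we
would like to divide the deficit $1-x_u-x_v$ between $x_u$ and $x_v$, and to give
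the edge $c$ times this deficit. Suppose that the $i$-th edge at $u$ adds $a_i$ to
$x_u$ and $b_i$ to the value of its other endpoint. The deficit of the third edge
is at most $1-a_1-a_2$, so the load of $u$ is at most $c(1+b_1+b_2)$. Thus we only
need to keep $b_1+b_2$ small.

Let us try the symmetric affine ways to divide the deficit. For a parameter
$\lambda$, they increase $x_u$ and $x_v$ by
\[
\tfrac12-(1-\lambda)x_u-\lambda x_v\qquad\text{and}\qquad
\tfrac12-\lambda x_u-(1-\lambda)x_v\,,
\]
respectively. If the first neighbor of $u$ has value $t$ and the second has value
zero, then
\[
b_1+b_2=1-\frac{\lambda}{2}+(\lambda^2+\lambda-1)\,t\,.
\]
The equal split $\lambda=1/2$ gives $1+b_1+b_2\leq 7/4$, which is the ratio
from~\cite{BST} for $d=3$. For $\lambda=\theta$ the dependence on $t$ disappears,
and $1+b_1+b_2=1/c$. Our algorithm is this rule, with negative increases replaced
by zero.

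\subsection{Values in Consistent Instances}

The hard instances of~\cite{BST}, called consistent instances in~\cite{PS}, begin
with a path that grows outwards from a central edge. In~\cite{PS}, the edges of
round $n$ receive the value $\widetilde y_n$, where $\widetilde y_1=c$,
$\widetilde y_2=c/2$, and
$\widetilde y_{n+2}=\widetilde y_{n+1}+\widetilde y_n-(1-c)$. Our rule produces
these values without counting rounds. If a new leaf is attached to a vertex of
value $t\in[0,1/2]$, then the edge receives $c(1-t)$ and the leaf receives
$1/2-\theta t$. Iterating from $t=0$ gives the edge values
$(1-c)+(2c-1)(-\theta)^{n-1}=\widetilde y_n$.

\section{Algorithm Definition and Main Properties}\label{sec:proof}

\begin{algorithm}[H]
\caption{Online fractional matching in graphs of maximum degree three}
\label{alg:main}
\begin{algorithmic}[1]
\State Every vertex $u$ starts with $x_u=0$.
\For{each arriving edge $e=uv$}
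  \State $\Delta_u\gets\bigl(\tfrac12-\theta^2x_u-\theta x_v\bigr)^+$
         \quad and \quad
         $\Delta_v\gets\bigl(\tfrac12-\theta x_u-\theta^2x_v\bigr)^+$
  \State $y_e\gets c\,(\Delta_u+\Delta_v)$
  \State $x_u\gets x_u+\Delta_u$ \quad and \quad $x_v\gets x_v+\Delta_v$
\EndFor
\end{algorithmic}
\end{algorithm}

The rule is symmetric in $u$ and $v$. All values $x_u$ and $y_e$ are nonnegative.
The value $x_u$ never decreases, and it changes only when an edge at $u$ arrives.

\begin{lemma}[Main Properties]\label{lem:main}
Let $G=(V,E)$ be the graph revealed up to some moment, and suppose that all its
degrees are at most three. Then the current values in Algorithm~\ref{alg:main}
have the following properties:
\begin{description}
\item[P1] $\sum_{e\in E}y_e=c\sum_{u\in V}x_u$.
\item[P2] $x_u+x_v\geq1$ for every $uv\in E$.
\item[P3] $\sum_{e\in\delta(u)}y_e\leq1$ for every $u\in V$.
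\end{description}
\end{lemma}

We prove the lemma in Section~\ref{sec:properties}. Let us first deduce the main
theorem from it.

\begin{theorem}\label{thm:main}
On every graph of maximum degree at most three and for every arrival order of its
edges, Algorithm~\ref{alg:main} maintains a fractional matching whose value is at
least $c$ times the value of any fractional matching in the revealed graph. In
particular, it has guarantee $c=4/(9-\sqrt5)$.
\end{theorem}

\begin{proof}
Since $y\geq0$, property~P3 says that $y$ is a fractional matching. For any
fractional matching $z$ in the revealed graph, P2 and P1 give
\[
\sum_{e\in E}z_e\;\leq\;\sum_{uv\in E}z_{uv}(x_u+x_v)
\;=\;\sum_{u\in V}x_u\sum_{e\in\delta(u)}z_e
\;\leq\;\sum_{u\in V}x_u\;=\;\frac1c\sum_{e\in E}y_e\,.\qedhere
\]
\end{proof}

The theorem also covers vertex arrivals, because the edges of a new vertex can be
processed one at a time. By the upper bound of~\cite{BST} stated in the
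introduction, the guarantee is optimal in both models.

\subsection{Proof of Main Properties}\label{sec:properties}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
\textbf{Checking P1.} Both sides start at zero, and each arrival adds
$c(\Delta_u+\Delta_v)$ to both.

\medskip\noindent
\textbf{Checking P2.} When $uv$ arrives, we have
$\Delta_u+\Delta_v\geq 1-(\theta+\theta^2)(x_u+x_v)=1-x_u-x_v$. So
$x_u+x_v\geq1$ after the update, and these values never decrease.

\medskip\noindent
\textbf{Checking P3.} Fix a vertex $u$. We may assume that $u$ has degree three,
since appending edges from $u$ to new vertices at the end of the input cannot
lower the load of $u$. Let $e_1,e_2,e_3$ be the edges at $u$ in order of arrival.
Let $a_i$ and $b_i$ be the increases that $e_i$ causes at $u$ and at its other
endpoint, respectively. Thus $y_{e_i}=c(a_i+b_i)$.

\emph{First edge.} When $e_1$ arrives, we have $x_u=0$, and the other endpoint has
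some value $t\geq0$. Hence $a_1=(\tfrac12-\theta t)^+\leq\tfrac12$ and
\begin{equation}\label{eq:first}
b_1=\Bigl(\frac12-\theta^2t\Bigr)^+
=\Bigl(\frac{1-\theta}{2}+\theta\Bigl(\frac12-\theta t\Bigr)\Bigr)^+
\leq\frac{1-\theta}{2}+\theta a_1\,.
\end{equation}

\emph{Second edge.} When $e_2$ arrives, we have $x_u=a_1\leq\frac12$. Both
increases are largest when the other endpoint has value zero, so
\begin{equation}\label{eq:second}
a_2\leq\frac12-\theta^2a_1\qquad\text{and}\qquad b_2\leq\frac12-\theta a_1\,,
\end{equation}
where we dropped the positive parts because the right-hand sides are nonnegative.
Adding the bounds on $b_1$ and $b_2$ gives
\begin{equation}\label{eq:key}
b_1+b_2\leq1-\frac{\theta}{2}\,.
\end{equation}

\emph{Third edge.} When $e_3$ arrives, we have $x_u=s:=a_1+a_2$.
By~\eqref{eq:second} and~\eqref{eq:constants}, we have
$s\leq\frac12+\theta a_1\leq\frac{1+\theta}{2}$, and so
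$\theta^2s\leq\theta s\leq\frac{\theta+\theta^2}{2}=\frac12$. Arguing as for the
second edge, we get
\begin{equation}\label{eq:third}
a_3+b_3\leq\Bigl(\frac12-\theta^2s\Bigr)+\Bigl(\frac12-\theta s\Bigr)=1-s\,.
\end{equation}

By~\eqref{eq:key}, \eqref{eq:third}, and~\eqref{eq:constants}, the load of $u$ is
\[
c\,\bigl(s+(b_1+b_2)+(a_3+b_3)\bigr)\;\leq\;
c\,\Bigl(2-\frac{\theta}{2}\Bigr)\;=\;1\,.\qedhere
\]
\end{proof}

\subsection{Online Fractional Vertex Cover}

In the online fractional vertex cover problem, an algorithm keeps nonnegative
vertex values that satisfy~P2 after every arrival. It may never decrease a value,
and it aims to keep the sum of the values small.

\begin{corollary}\label{cor:cover}
On graphs of maximum degree at most three, the values $x$ of
Algorithm~\ref{alg:main} form an online fractional vertex cover. Their sum is
always at most $(9-\sqrt5)/4$ times the value of a minimum fractional vertex cover
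of the revealed graph.
\end{corollary}

\begin{proof}
The values never decrease, and they satisfy~P2. For any fractional vertex cover
$x^*$ of the revealed graph, P1 and P3 give
$c\sum_{u}x_u=\sum_{e}y_e\leq\sum_{uv\in E}y_{uv}(x^*_u+x^*_v)\leq\sum_u x^*_u$.
\end{proof}

\section{Open Questions}

For maximum degree four, the results of~\cite{BST} and~\cite{BGPZ} place the best
fractional guarantee between $8/15$ and $4/7$. What is its exact value? Is it again
attained by a rule that sees only the cover values of the two endpoints?

Pashkovich and Snow~\cite{PS} show that randomized algorithms for integral
matchings cannot reach $c$ on general graphs of maximum degree three, and they
leave the bipartite case open. Can the values of Algorithm~\ref{alg:main} be
rounded online without loss when the graph is bipartite?

\end{document}
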